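\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\IS}{{\rm IS}}
\newcommand{\RS}{{\rm RS}}
\newcommand{\Emb}{{\rm Emb}}
\newcommand{\tok}[1]{\langle #1\rangle}

\begin{document}
\title[Ramsey classes of rigid surjections]{Classification of Ramsey classes of\\ rigid surjections
and a universality theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classical Ramsey theorem is a statement about increasing surjections, and the dual Ramsey
theorem is the same statement about rigid surjections. Solecki asked for which intermediate
classes, closed under composition and truncation, this statement holds. We determine all possible sets of
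patterns of such classes. They form an explicit chain of order type $\omega+\omega+2$. In
particular, exactly four such classes are closed under taking patterns, and they correspond to the classical
Ramsey theorem (twice), the Milliken--Taylor theorem, and the dual Ramsey theorem. We then
show that the rest of the problem is universal: every Fra\"{\i}ss\'e class is represented, by a
functor preserving Ramsey degrees, in one of the intermediate classes.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

\subsection{The classification problem}

Let $[L]=\{1,\dots,L\}$. A surjection $s\colon[L]\to[K]$ is {\em rigid} if its values make their first
appearances in increasing order. We write $\RS$ for the class of rigid surjections and $\IS$ for the class of
increasing, that is, non-decreasing, surjections. The {\em truncation} $\partial s$ is the part of $s$
preceding the first occurrence of $K$. Call a class $A$ {\em admissible} if $\IS\subseteq A\subseteq\RS$ and $A$ is
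closed under composition and truncation. Let $A(L,K)$ be the set of members of $A$ that map $[L]$ onto $[K]$.

An admissible class $A$ is {\em Ramsey} if for all $d,K,L$ there is $M$ such that for each
$d$-coloring of $A(M,K)$ there is $t\in A(M,L)$ for which
\[
A(L,K)\circ t=\{s\circ t\mid s\in A(L,K)\}
\]
is monochromatic. For $A=\IS$, this is the classical Ramsey theorem. For $A=\RS$, it is the dual Ramsey
theorem of Graham and Rothschild \cite{GR}. Solecki showed that the class of walks is not Ramsey. As a
test of whether Ramsey theorems can be classified, he posed the problem of finding all admissible
classes that are Ramsey \cite[Section 10]{So13}.

Our answer has two parts. First, we list all sets of patterns that a Ramsey class can have,
with no additional assumption on the class. For classes closed under taking patterns this solves the problem
outright. Second, we show that without such a closure assumption the problem contains the
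corresponding problem for all Fra\"{\i}ss\'e classes of finite relational structures, which is the subject of
Ne\v{s}et\v{r}il's classification programme \cite{Ne}, \cite{HK}. Thus we do not enumerate the individual Ramsey classes,
and the second result explains what such an enumeration would involve.

Since \cite{So13}, the dual and self-dual theorems have been studied for trees \cite{So15}, \cite{Ju} and the dual theorem for
relational structures \cite{DM}, and the abstract approach has been recast in terms of categories \cite{So22}.
On the classification problem, we know of no earlier results other than the three cases above and the theorem of
Milliken \cite{Mi} and Taylor \cite{Ta}, which settles the class $B_0$ defined below.

The sections are arranged as follows.

Section~\ref{S:words}: We fix the language of words and attach ultrafilters to a Ramsey class.

Section~\ref{S:ex}: We construct the Ramsey classes needed to realize our list.

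Section~\ref{S:obs}: We establish two obstructions to the Ramsey property. One comes from parity, the other from orders of magnitude.

Section~\ref{S:class}: We prove the classification theorem and its corollaries.

Section~\ref{S:univ}: We prove the universality theorem.

Section~\ref{S:pro}: We state a problem.

\subsection{The classification theorem}

We view $s\in\RS(L,K)$ as the word $s(1)\cdots s(L)$. {\em Stage} $y$ of $s$ begins with the first occurrence of
$y$ and ends just before the first occurrence of $y+1$, or at the end of $s$ if $y=K$. The stages $y<K$ are {\em inner}. A {\em run} is a
maximal block of consecutive equal letters.

A {\em pattern} of $s$ is a word obtained by deleting some letters of $s$, none of which is a first occurrence. The
{\em envelope} $\widehat A$ of a class $A$ is the set of all patterns of its members, and $A$ is {\em hereditary} if $\widehat A=A$.
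We need two families of hereditary sets of rigid surjections.
\begin{enumerate}
\item[---] For $1\leq j<\infty$, a word with largest letter $K$ is in $C_j$ if its inner stages are constant and its last stage
uses only the letters $1$ and $K$ and has at most $j$ runs of $K$.

\item[---] For $0\leq n\leq\infty$, a word is in $B_n$ if each stage $y\geq3$ uses only the letters $1,y-1,y$ and, after the
$1$s are deleted, has at most $n$ runs of $y-1$.
\end{enumerate}
So $C_1$ consists of the increasing surjections followed by a possibly empty string of $1$s. A word is in $B_0$ precisely when its letters other than $1$
are non-decreasing, that is, when the preimages of $2,\dots,K$ form a block sequence of sets.

\medskip
\noindent{\bf Classification Theorem.} {\em The envelopes of the admissible classes that are Ramsey are precisely the
members of the chain}
\begin{equation}\label{E:chain}
\IS\subset C_1\subset C_2\subset\cdots\subset B_0\subset B_1\subset\cdots\subset B_\infty\subset\RS.
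\end{equation}
{\em The hereditary admissible classes that are Ramsey are $\IS$, $C_1$, $B_0$, and $\RS$.}
\medskip

This is proved as Theorem~\ref{T:class} and Corollary~\ref{C:her}. Note the gap at the top of the chain. If a single word
of a Ramsey class has a letter $x\geq2$ somewhere after the letter $x+2$, then every rigid surjection is a pattern of a word in the class.

\subsection{The universality theorem}

The Ramsey classes with envelope $C_j$ are easily described; see Propositions~\ref{P:E} and \ref{P:cases}. The next
member of the chain behaves very differently. Ramsey degrees are recalled in Section~\ref{S:univ}, where
the following result is proved as Theorem~\ref{T:univ} and Corollary~\ref{C:deg}.

\medskip
\noindent{\bf Universality Theorem.} {\em Let $\mathcal K$ be a Fra\"{\i}ss\'e class of finite relational structures, and let
$\emptyset=F_1\subseteq F_2\subseteq\cdots$ be finite substructures exhausting its limit $F$. There are an admissible class
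$A\subseteq B_0$ and a contravariant functor $\Phi$ taking each $s\in A(L,K)$ to an embedding of $F_K$ into $F_L$ such that
every embedding of $F_K$ into $F$ is a value of $\Phi$, and the Ramsey degree of $K$ in $A$ equals that of $F_K$ in $\mathcal K$.
In particular, $A$ is Ramsey if and only if $\mathcal K$ is.}
\medskip

So the Ramsey theorem of any Fra\"{\i}ss\'e class that has one is a special case of the Ramsey theorem of an admissible class,
namely the case of the colorings that factor through $\Phi$.

\subsection{Walks}

A {\em walk} is a rigid surjection whose consecutive values differ by at most $1$. We extend the negative result
of \cite[Section 9]{So13} from the class of all walks to all of its admissible subclasses other than $\IS$. In fact, by Corollary~\ref{C:walk}, $\IS$ is the only Ramsey class in which
the differences of consecutive values are uniformly bounded.

\section{The language of words; ultrafilters}\label{S:words}

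\subsection{Words}

A {\em subword} of a word is obtained by deleting letters, and a {\em factor} is a subword made of consecutive letters.
The {\em reduction} of a word is obtained by replacing each run with one letter. A {\em stretching} of $w$ is a word $w\circ p$ with $p\in\IS$; it
is obtained by repeating letters. If $s\colon[L]\to[K]$ and $v$ is any word over $[L]$, then $s\circ v$ is the result of applying $s$ to each letter of $v$.
Intervals $[a,b]$ are intervals of integers.

We ignore the empty function. Admissible classes are closed under stretching. The canonical composition used in \cite{So13} is an ordinary composition
preceded by truncations, so our admissible classes are the classes considered there.

Put $A_K=\bigcup_M A(M,K)$. An admissible class $A$ is Ramsey if and only if for all $K\leq L$ and each finite coloring
of $A_K$ there is $t\in A_L$ with $A(L,K)\circ t$ monochromatic. Indeed, if no $M$ works for $d,K,L$, then the union of the offending
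colorings of the sets $A(M,K)$ is an offending coloring of $A_K$. Colorings are extended arbitrarily to larger sets of words when needed.

\subsection{Removing the lengths of runs}

For an ultrafilter $U$ on the positive integers, let $U^m$ be its $m$-th tensor power. So a property holds for $U^m$-almost all $(x_1,\dots,x_m)$
if it holds for $U$-almost all $x_1$, for $U$-almost all $x_2$, and so on. The projection to any $k$ coordinates, taken in their order, maps $U^m$ to $U^k$.
The next lemma is a form of the classical Ramsey theorem.

\begin{lemma}\label{L:stretch}
Let $\chi$ be a finite coloring of the words over $[K]$. There is a coloring $\bar\chi$ with the same colors such that $\bar\chi(w)$ depends only on the reduction of $w$,
and each $t\in\RS(M,L)$ has a stretching $t'$ with
\[
\chi(s\circ t')=\bar\chi(s\circ t)\quad\hbox{for all }s\in\RS(L,K).
\]
\end{lemma}

\begin{proof} Fix a non-principal $U$. If $w$ has $m$ runs, let $\bar\chi(w)$ be the color taken, for $U^m$-almost all $x_1<\cdots<x_m$, by
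the word with the same reduction as $w$ whose runs end at $x_1,\dots,x_m$. Let $t'=t\circ p$, where the fibers of $p\in\IS$ end at $x_1<\cdots<x_M$.
The ends of the runs of $s\circ t'$ form a subsequence of $(x_i)$ whose indices depend only on $s$ and $t$. So $U^M$-almost every choice of $(x_i)$ works.
\end{proof}

\subsection{Almost every word}

The following is a version of the standard description of the Ramsey property by invariant ultrafilters; compare \cite{KPT}, \cite{Zu}.

\begin{lemma}\label{L:ultra}
If $A$ is Ramsey, then there are ultrafilters $u_K$ on $A_K$, $K\geq1$, such that for all $s\in A(L,K)$ and $X\subseteq A_K$
\begin{equation}\label{E:coh}
X\in u_K\iff\{t\in A_L\mid s\circ t\in X\}\in u_L.
\end{equation}
\end{lemma}

\begin{proof} Call $t\in A_L$ good for a finite coloring $\chi$ of some $A_K$ if $\chi$ is constant on $A(L,K)\circ t$. We show by induction on $m$ that, for
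any $\chi_1,\dots,\chi_m$ and any $L$, some $t\in A_L$ is good for all $\chi_i$. Take $M$ given by the Ramsey property for $L$ and
the parameters $d,K$ of $\chi_1$. Let $t'\in A_M$ be good for $\chi_2,\dots,\chi_m$, and let $t\in A(M,L)$ make the coloring $w\mapsto\chi_1(w\circ t')$ constant on $A(L,K)\circ t$. Then $t\circ t'$ is as required.

So some ultrafilter on $A_L$ contains, for each $\chi$, the set of words good for $\chi$. Its image under $t\mapsto s\circ t$ is the same for all
$s\in A(L,K)$. These images satisfy all the instances of \eqref{E:coh} with indices at most $L$. As $L$ is arbitrary, the lemma follows from compactness of
$\prod_K\beta A_K$.
\end{proof}

For a Ramsey class $A$, we fix such ultrafilters and use the phrase {\em almost every} with reference to them. Since $s$ is a pattern of $s\circ t$, we get from \eqref{E:coh} that
\begin{equation}\label{E:pat}
\hbox{a pattern of one word in $A_K$ is a pattern of almost every word in $A_K$.}
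\end{equation}

\begin{lemma}\label{L:spread}
Let $A$ be Ramsey. Consider the following assertions about $t\in A_L$:
\begin{enumerate}
\item[(a)] $x$ occurs in stage $y$, where $2\leq x\leq y-2$ and $y<L$;
\item[(b)] $x$ occurs in stage $L$, where $2\leq x\leq L-2$;
\item[(c)] $1$ occurs in stage $y$, where $3\leq y<L$;
\item[(d)] stage $y$ has the subword $(y,y-1)^n$, where $3\leq y\leq L$.
\end{enumerate}
In {\rm (d)}, $n\geq1$ is fixed and we assume $A\subseteq B_\infty$. If one of the assertions holds for some $t$ and some choice of $L,x,y$,
then, for every choice of $L,x,y$, it holds for almost every $t$.
\end{lemma}

\begin{proof} Each assertion says that $p\circ t$ has a certain pattern, with $p\in\IS$ and the pattern given by the table.
\[
\begin{array}{lll}
&\hbox{fibers of }p&\hbox{pattern}\\
{\rm (a)}&[1,x-1],\ \{x\},\ [x+1,y-1],\ \{y\},\ [y+1,L]\quad&123425\\
{\rm (b)}&[1,x-1],\ \{x\},\ [x+1,L-1],\ \{L\}&12342\\
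{\rm (c)}&\{1\},\ [2,y-1],\ \{y\},\ [y+1,L]&12314\\
{\rm (d)}&[1,y-2],\ \{y-1\},\ [y,L]&12(32)^n
\end{array}
\]
In (d) we use that $y-1$ does not occur after stage $y$. The patterns do not depend on $L,x,y$, so \eqref{E:pat} and \eqref{E:coh} apply.
\end{proof}

\section{Examples of Ramsey classes}\label{S:ex}

In checking the Ramsey property we may assume that $2\leq K<L$, since otherwise $A(L,K)$ has at most one element.

\subsection{The classes $E_j$}

For $j\geq1$, let $E_j$ consist of $\IS$ and of all stretchings of the words
\[
c_{K,j}=1\,2\cdots(K-1)\,(K\,1)^j,\qquad K\geq2.
\]
Note that $E_1=C_1$.

\begin{proposition}\label{P:E}
The class $E_j$ is admissible. Let $A\subseteq E_j$ be admissible with $A_K\not\subseteq\IS$ for all $K\geq2$. Then $A$ is Ramsey and $\widehat A=C_j$.
\end{proposition}

\begin{proof} Let $t$ be a stretching of $c_{L,j}$ and let $s\in E_j(L,K)$, $K\geq2$. Then $s\circ t$ is a stretching of $c_{K,j}$. This is clear
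if $s$ is increasing. Otherwise $s(L)=1$, and $s\circ t$ has the same reduction as $s$. Closure under composition follows, and so does the Ramsey property of $A$, by
Lemma~\ref{L:stretch}. Truncations of members of $E_j$ are increasing. Finally, $A$ contains stretchings of each $c_{K,j}$ with all runs arbitrarily long, so $\widehat A=C_j$.
\end{proof}

\subsection{Schemes}

We use the ultrafilter method behind the Milliken--Taylor theorem. Fix an ultrafilter $e$ on the positive integers with $e+e=e$; see \cite{HS}.
If $H_1<\cdots<H_k$ are non-empty subsets of $[m]$, then, by idempotence,
\begin{equation}\label{E:MT}
(x_1,\dots,x_m)\mapsto\Big(\sum_{i\in H_1}x_i,\dots,\sum_{i\in H_k}x_i\Big)\quad\hbox{maps $e^m$ to $e^k$.}
\end{equation}

A {\em token} is one of the words $\tok{k}=k\,1$, $k\geq2$, or $\tok{k-1,k}=(k-1)\,k\,1$, $k\geq3$. A {\em scheme} is a finite sequence
$\theta=(\theta_1,\dots,\theta_m)$ of tokens. Its {\em realizations} are the words
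\[
\theta^x=1\,\theta_1^{x_1}\cdots\theta_m^{x_m},\qquad x_i\geq1.
\]
Two schemes are {\em equivalent} if they become equal when consecutive repetitions of tokens are removed.

A rigid surjection $s$ acts on tokens as follows. If it maps all letters of a token to $1$, the token is erased. If it maps them onto $\{1,k\}$, $k\geq 2$, the token becomes $\tok{k}$.
If $s(l-1)=k-1\geq2$ and $s(l)=k$, then $\tok{l-1,l}$ becomes $\tok{k-1,k}$. In all other cases the action is undefined. When it is defined on all tokens of $\theta$,
we get a scheme $s(\theta)$.

\begin{lemma}\label{L:scheme}
Let $A$ be admissible and let $\chi$ be a finite coloring of $A_K$. There is a finite coloring $\chi'$ of schemes, invariant under equivalence, with the following property.
If all realizations of $\theta$ are in $A_L$, then there is $t\in A_L$ such that $\chi(s\circ t)=\chi'(s(\theta))$ for all $s\in A(L,K)$ for which $s(\theta)$ is defined.
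\end{lemma}

\begin{proof} For a scheme $\theta$ of length $m$ over $[K]$, let $\chi'(\theta)$ be the value of $\bar\chi(\theta^x)$ for $e^m$-almost all $x$. It is invariant under equivalence by \eqref{E:MT}.
Give all other schemes one color. For $\theta$ and $s$ as in the statement, $s\circ\theta^x$ has the same reduction as $s(\theta)^{x'}$, where $x'$ is $x$ without the coordinates of the erased tokens.
So for almost all $x$ we have $\bar\chi(s\circ\theta^x)=\chi'(s(\theta))$ for all these $s$. Apply Lemma~\ref{L:stretch} to one such $\theta^x$.
\end{proof}

The class $B_0$ is clearly admissible. Each $s\in B_0(L,K)$ takes $\tok2\cdots\tok L$ to a scheme equivalent to $\tok2\cdots\tok K$. So $B_0$ is Ramsey, which is the finite Milliken--Taylor theorem.

\subsection{The classes $D_n$}

Call a word {\em separated} if no two distinct letters other than $1$ are adjacent in it. The {\em skeleton} of a word is obtained by deleting the $1$s and then reducing.
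Fix $1\leq n<\infty$. Let $\sigma_K$ be obtained from $2\,3\cdots K$ by inserting $(k,k-1)^n$ between $k-1$ and $k$ for each $k\geq3$. Let $D_n$ consist of $\IS$ and of
the separated rigid surjections whose skeleton is one of the words $\sigma_K$.

\begin{proposition}\label{P:Dn}
The class $D_n$ is admissible and Ramsey.
\end{proposition}

\begin{proof} For $s\in D_n(L,K)$, the skeleton of $s\circ\sigma_L$ is $\sigma_K$. Indeed, if $s$ is increasing, the insertion between $l-1$ and $l$ survives
exactly when $s$ passes there from $k-1$ to $k$ for some $k\geq3$. If $s$ is separated, no insertion survives, and we get the skeleton of $s$.
Since $s\circ t$ is separated whenever $t$ is, $D_n$ is closed under composition. Closure under truncation is clear. For the Ramsey property, apply Lemma~\ref{L:scheme} to the scheme
obtained from $\sigma_L$ by replacing each $l$ with $\tok l$.
\end{proof}

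\subsection{The class $D_\infty$}

Let $D_\infty$ consist of all $s\in B_\infty$ satisfying the following two conditions.
\begin{enumerate}
\item[(D1)] If a letter $a\neq1$ is followed by a letter $b\notin\{1,a\}$ with nothing but $1$s in between, then either $b=a+1$ and the two letters are adjacent, or $b=a-1$ and they are not adjacent.
\item[(D2)] The last letter of $s$ other than $1$, if there is one, is the largest letter of $s$.
\end{enumerate}

\begin{proposition}\label{P:Dinf}
The class $D_\infty$ is admissible and Ramsey.
\end{proposition}

\begin{proof} Clearly $\IS\subseteq D_\infty$. By (D1), the first occurrence of $k\geq3$ is immediately preceded by $k-1$, which gives closure under truncation.

Let $s\in D_\infty(L,K)$ and $t\in D_\infty(M,L)$, $K\geq 2$. The letters of $t$ other than $1$ form a path from $2$ to $L$ with steps $0,\pm1$, which never falls more than $1$ below its current maximum.
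Stage $l\geq2$ of $t$ lies within stage $k=\max s([l])$ of $s\circ t$, and both $s(l)$ and $s(l-1)$ are in $\{1,k-1,k\}$. So $s\circ t\in B_\infty$.
If $l$ is the last position with $s(l)\neq1$, then the last visit of the path to $[2,l]$ is at $l$. This gives (D2) for $s\circ t$.

To check (D1), let $a$ and $b$ in $s\circ t$ come from letters $l$ and $l'$ of $t$. Between these two letters the path stays in $s^{-1}(1)$; in particular, $s$ equals $1$ strictly between $l$ and $l'$.
Suppose $l<l'$, and apply (D1) to $s$. If $b=a+1$, then $l'=l+1$. The path cannot return to $l$, so it steps directly to $l+1$, and the two letters are adjacent.
If $b=a-1$, then $l'>l+1$, and the two letters are not adjacent. Suppose now $l>l'$. Then $l'=l-1$, so $a=b+1$ by (D1) for $s$, and the two letters are not adjacent by (D1) for $t$.
Thus $D_\infty$ is admissible.

For positive integers $z=(z_3,\dots,z_L)$, consider the scheme
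\[
\theta_L(z)=\prod_{l=3}^L\big(\tok{l-1}\,\tok{l-1,l}\,\tok{l}\big)^{z_l},
\]
where the product is concatenation. All its realizations are in $D_\infty$, and $s(\theta_L(z))$ is defined for each $s\in D_\infty(L,K)$. If $K=2$, it is equivalent to $\tok2$, and
Lemma~\ref{L:scheme} finishes the proof. Let $K\geq3$, and put
\[
H_k=\{l\mid s(l-1)=k-1,\ s(l)=k\},\qquad 3\leq k\leq K.
\]
The set $H_k$ is non-empty and lies in stage $k$ of $s$, so $H_3<\cdots<H_K$.

We claim that $s(\theta_L(z))$ is equivalent to $\theta_K(z')$, where $z'_k=\sum_{l\in H_k}z_l$.
For $l\in H_k$, the $l$-th term of the product becomes $(\tok{k-1}\tok{k-1,k}\tok k)^{z_l}$. Any other term is erased or becomes a power of $\tok k$, where $k$ is the value other than $1$ among $s(l-1),s(l)$.
If $l<l'$ are consecutive elements of $\bigcup_kH_k$, then the letters other than $1$ in $s(l)\cdots s(l'-1)$ are copies of $s(l)$ followed by copies of $s(l'-1)$. So the terms between $l$ and $l'$ only repeat
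the last token coming from term $l$ and the first token coming from term $l'$. Similarly, the terms before $\min H_3$ yield only $\tok2$ and, by (D2), those after $\max H_K$ yield only $\tok K$. This proves the claim.

Let $\chi'$ be given by Lemma~\ref{L:scheme}. By \eqref{E:MT}, for almost all $z$ the color $\chi'(\theta_K(z'))$ is the same for all $s$. Apply Lemma~\ref{L:scheme} to $\theta_L(z)$ for one such $z$.
\end{proof}

\section{Two obstructions}\label{S:obs}

\subsection{Parity}

The idea of counting changes of value before the first occurrence of $3$ comes from the coloring of walks in \cite[Section 9]{So13}.

\begin{proposition}\label{P:parity}
Let $A$ be Ramsey. Assume that there is $b\geq1$ such that, for each $s\in A$, consecutive letters of $\partial s$ differ by at most $b$. Then $\partial s$ is increasing for each $s\in A$.
\end{proposition}

\begin{proof} For $w\in A_3$, let $c(w)$ be the number of runs of $\partial w$ minus $1$. Let $p\in\IS$ have fibers $\{1\},[2,b+2],[b+3,b+4]$. For each $t\in A_{b+4}$, the word $\partial(p\circ t)$ ends in $2$.
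So $c(w)$ is odd for almost every $w$.

Suppose some $\partial s$ is not increasing. Composing with an increasing surjection, we get a word in $A_3$ with the pattern $1213$. So $c(w)\geq3$ for almost every $w$.
Pick $s\in A(L,3)$ with $c(s)=m\geq3$, stretched so that all its runs are longer than $b$. Let $l^*$ be the position of the first $3$ in $s$, and let $l_1<\cdots<l_m$ be the positions $l<l^*-1$
with $s(l)\neq s(l+1)$. Let $p_i\in\IS$ have fibers $[1,l_i],[l_i+1,l^*-1],[l^*,L]$.

For $t\in A_L$, the words $\partial(s\circ t)$ and $\partial(p_i\circ t)$ are images of the same prefix of $\partial t$. A step from one letter of this prefix to the next crosses at most one of the points $l_i+\frac12$,
and it changes the value of $s$ precisely when it crosses one. Hence
\[
c(s\circ t)=\sum_{i=1}^m c(p_i\circ t).
\]
Let $q>m$ be a power of $2$, and let $\gamma$ be the residue of $c(w)$ modulo $q$ for almost every $w$. By \eqref{E:coh}, $\gamma\equiv m\gamma\pmod q$. Since $\gamma$ is odd, $q$ divides $m-1$, a contradiction.
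\end{proof}

\subsection{The last stage}

Call $A$ {\em narrow} if each inner stage $y$ of each word in $A$ uses only the letters $1,y-1,y$. We show that in a narrow Ramsey class the same holds for the last stages.
The example to keep in mind consists of the stretchings of the words $(1\,2\cdots K)^n$. There the exponent $n$ is multiplicative under composition, which destroys the Ramsey property.
A multiplicative degree of this kind is used in \cite[Proposition 8.1]{Iy}. We show that any counterexample would carry an approximately multiplicative degree.

A word has $n$ {\em rounds} on a set $Y$ of letters if it has $n$ disjoint factors each containing all letters of $Y$. Let $\rho_Y(w)$ be the largest such $n$.

\begin{lemma}\label{L:four}
For each $n\geq1$ there is $\lambda$ with the following property. Let $D$ be a set of $\lambda$ integers, and let $v$ be a word with $\rho_Z(v)\leq n$ for all three-element $Z\subseteq D$. Then there is
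a four-element set $Y'\subseteq D$ such that each of the five open intervals determined by $Y'$ contains an element of $D$ that occurs in every factor of $v$ having three rounds on $Y'$.
\end{lemma}

\begin{proof} Let $h=6n$ and $\lambda=hm$, where $m$ is large in terms of $n$. We may delete from $v$ the letters outside $D$. Cut $v$ from left to right into pieces, each as long as possible subject to
having at most $m$ distinct letters. Each piece but the last has exactly $m$ distinct letters, and each three-element set occurs in at most $n$ pieces. So the number of pieces is at most
\[
1+n\binom{hm}{3}\Big/\binom{m}{3}\leq 3nh^3.
\]
Hence the number of four-element sets that occur within a single piece is at most
\[
3nh^3\binom m4\leq\frac{3n}{h}\binom\lambda4=\frac12\binom\lambda4.
\]

Call two elements of $D$ equivalent if they occur in the same pieces. There are at most $2^{3nh^3}$ classes. Consider $a_1<\cdots<a_4$ in $D$ for which one of the five open intervals contains no element equivalent to any $a_i$.
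Then $a_1$ is the least element of its class, or $a_4$ is the greatest element of its class, or some $a_i$ is the greatest element of its class below $a_{i+1}$. In each case one of the four elements is determined by its class and the other
three. So there are at most $5\cdot2^{3nh^3}\lambda^3$ such sets. For large $m$, we can therefore pick a four-element $Y'$ that does not occur within a single piece and such that each of the five intervals contains an element equivalent to a member of $Y'$.

Consider a factor with three rounds on $Y'$. No piece contains the whole first or the whole third round. So every piece meeting the second round is contained in the factor. It follows that the factor contains
all elements equivalent to members of $Y'$.
\end{proof}

\begin{lemma}\label{L:rounds}
Let $A$ be narrow and Ramsey, and let $s\in A_K$. Let $Y\subseteq[2,K-1]$ consist of four letters, no two of them consecutive. Then each factor of $s$ with three rounds on $Y$ contains all letters of $[2,K-1]$.
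\end{lemma}

\begin{proof} Suppose that such a factor omits $x\in[2,K-1]$. Call a word over $[K]$ {\em bad} if it has a factor that has three rounds on $Y$ and omits $x$. Call a word $n$-{\em thin} if it is a concatenation of at most $n$ factors
each of which has at most two distinct letters other than $1$. An $n$-thin word has at most $n$ rounds on any three letters other than $1$.

{\bf Claim.} {\em For each $q\in\IS(K',K)$ there is $n$ such that almost every $w\in A_{K'}$ has an $n$-thin prefix $w'$ with $q\circ w'$ bad.}

Assume first that $q\circ s'$ is bad for some $s'\in A(m,K')$, as witnessed by the positions $[i,j]$. Let $\tilde s$ be $s'$ with the last letter tripled and all other letters doubled. Let $t\in A_{2m+1}$.
As $A$ is narrow, the prefix $w'=\tilde s\circ\partial t$ of $\tilde s\circ t$ is $2m$-thin. The image under $\tilde s$ of the stages $2i,\dots,2j$ of $t$ has $s'(i)\cdots s'(j)$ as a subword and has no letters other than these and $1$.
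So $q\circ w'$ is bad, and the claim for $q$ follows from \eqref{E:coh}. This applies to $q={\rm id}$ and $s'=s$, so almost every word in $A_K$ is bad. By \eqref{E:coh} again, a word $s'$ as above exists for every $q$. The claim is proved.

Fix $n$ that works in the claim for all $q$ with $K'\leq K+6$. Take $\lambda$ from Lemma~\ref{L:four}, and put
\[
L=(\lambda+1)K,\qquad D=\{K,2K,\dots,\lambda K\}.
\]
By \eqref{E:coh}, there is $t\in A_L$ such that $p'\circ t$ satisfies the conclusion of the claim for all $K'\leq K+6$, $p'\in\IS(L,K')$, and $q\in\IS(K',K)$.
For $p\in\IS(L,K)$, let $v_p$ be the shortest prefix of $t$ with $p\circ v_p$ bad. Let $v=v_{p^*}$ be the longest of these prefixes. Then
\begin{equation}\label{E:bad}
p\circ v\hbox{ is bad for all }p\in\IS(L,K).
\end{equation}
Let $Z\subseteq D$ have three elements. Split the fibers of $p^*$ so that the elements of $Z$ become one-element fibers. This gives $p^*=q\circ p'$ with $p'\in\IS(L,K')$ and $K'\leq K+6$. By the choice of $t$ and
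the minimality of $v_{p^*}$, the word $p'\circ v$ is $n$-thin. So $\rho_Z(v)\leq n$.

Lemma~\ref{L:four} now gives $Y'\subseteq D$ and $x'\in D\setminus Y'$ such that $x'$ is placed relative to $Y'$ as $x$ is placed relative to $Y$, and $x'$ occurs in each factor of $v$ with three rounds on $Y'$.
All five intervals of $[K]\setminus Y$ are non-empty and the elements of $D$ are $K$ apart. So there is $p\in\IS(L,K)$ with $p^{-1}(Y)=Y'$ and $p(x')=x$. For this $p$, the word $p\circ v$ is not bad, contradicting \eqref{E:bad}.
\end{proof}

\begin{proposition}\label{P:tail}
If $A$ is narrow and Ramsey, then $A\subseteq B_\infty$.
\end{proposition}

\begin{proof} Suppose not. By Lemma~\ref{L:spread}(b), for each $L$, the last stage of almost every $t\in A_L$ contains all letters of $[2,L-2]$.

For $w\in A_9$, put $\rho(w)=\rho_{[2,9]}(w)\geq1$. This function is unbounded. Indeed, given $s\in A(m,9)$, let $\tilde s$ be $s$ with the last letter tripled. For almost every $t\in A_{m+2}$, the image under $\tilde s$ of $\partial t$ has $s$ as a subword, and the image
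of the last stage of $t$ contains $[2,9]$. So $\rho(\tilde s\circ t)>\rho(s)$.

Fix $s_0=w_1\cdots w_{100}\in A_9$ with each factor $w_i$ containing $[2,9]$. Let $m$ be the length of $s_0$, let $\ell=100m$, and let $L=100\ell+2$. For $t\in A_L$, put
\[
R(t)=\rho_{[2,L-1]}(t)\geq1.
\]
By Lemma~\ref{L:rounds}, $\rho_Y(t)\leq3R(t)+2\leq5R(t)$ for each set $Y$ of four pairwise non-consecutive letters in $[2,L-1]$. Any eight letters in $[2,L]$ include such a set. Hence
\begin{equation}\label{E:up}
\rho(s\circ t)\leq5L^4R(t)\quad\hbox{for all }s\in A(L,9).
\end{equation}
For the increasing surjection $p(x)=\min(x,9)$, taking $Y=\{2,4,6,8\}$, we get
\begin{equation}\label{E:mon}
R(t)\leq\rho(p\circ t)\leq5R(t).
\end{equation}

We show next that for each $t\in A_L$ there is $s\in A(L,9)$ with
\begin{equation}\label{E:gain}
\rho(s\circ t)\geq10R(t).
\end{equation}
We choose $s$ at random. Divide $[2,L-1]$ into consecutive intervals $I_1,\dots,I_{100}$ of length $\ell$. Independently for each $i$, write $w_i$ in consecutive positions of $I_i$, starting at a position chosen uniformly among the first $\ell-m$.
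Fill the positions before $w_1$ with $1$s, and fill each remaining position by repeating the preceding letter. The resulting word $s$ is a stretching of $s_0$, so it is in $A(L,9)$.

Let $X\subseteq[2,L-1]$ have at least $5\ell$ elements, and let $k\in[2,9]$. A fixed occurrence of $k$ in $w_i$ lands in $X$ with probability at least $(|X\cap I_i|-m)/\ell$. These events are independent for
different $i$, and their probabilities add up to at least $4$. So the probability that $k\notin s(X)$ is at most $\exp(-4)$. As $8\exp(-4)<1/2$, we have $[2,9]\subseteq s(X)$ with probability at least $1/2$. Each round of $t$ on $[2,L-1]$ can be cut into $20$ factors, each
with at least $5\ell$ distinct letters from $[2,L-1]$. Thus the expected value of $\rho(s\circ t)$ is at least $10R(t)$, which proves \eqref{E:gain}.

Since $A(L,9)$ is finite, a single $s$ satisfies \eqref{E:gain} for almost every $t$. For these $t$, by \eqref{E:up} and \eqref{E:mon},
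\[
2\leq\frac{\rho(s\circ t)}{\rho(p\circ t)}\leq5L^4.
\]
Color $w\in A_9$ by $\lfloor\log_2\rho(w)\rfloor$ modulo an integer greater than $1+\log_2(5L^4)$. Then $s\circ t$ and $p\circ t$ get different colors for almost every $t$, contradicting \eqref{E:coh}.
\end{proof}

\section{The classification}\label{S:class}

\begin{proposition}\label{P:cases}
Let $A$ be Ramsey.
\begin{enumerate}
\item[(i)] If $A\not\subseteq B_\infty$, then $\widehat A=\RS$.
\item[(ii)] If $A\subseteq B_\infty$ and $1$ occurs in an inner stage $y\geq3$ of some word of $A$, then $\widehat A=B_n$ for the least $n\leq\infty$ with $A\subseteq B_n$.
\item[(iii)] In the remaining case, either $A=\IS$, or $A\subseteq E_j$ for some $j$ and $A_K\not\subseteq\IS$ for all $K\geq2$.
\end{enumerate}
\end{proposition}

\begin{proof} (i) By Proposition~\ref{P:tail}, $A$ is not narrow. Let $r\in\RS(m,K)$. Put $L=(m+2)K$, and let $p\in\IS(L,K)$ have all fibers of size $m+2$. By Lemma~\ref{L:spread}(a), there is $t\in A_L$ in which each
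inner stage $y$ contains $[2,y-2]$. If $y<L$ and $p(y)=k$, then stage $y$ of $t$ contains $y$ and the second element of each earlier fiber of $p$, so its image under $p$ contains $[k]$. Hence stage $k$ of $p\circ t$
has, after its first letter, $m$ rounds on $[k]$. It follows that $r$ is a pattern of $p\circ t$.

(ii) As $B_n$ is hereditary, $\widehat A\subseteq B_n$. Let $r\in B_n(m,K)$, and choose a finite $n'\leq n$ with $r\in B_{n'}$. By the minimality of $n$ and Lemma~\ref{L:spread}(d), some word in $A_{2K}$ has the subword $(y,y-1)^{n'}$ in each stage $y\geq3$.
Applying $y\mapsto\lceil y/2\rceil$ to it, we get $s\in A_K$ with the subword $(k,k-1)^{n'}k$ in each stage $k\geq3$.

Let $\tilde s\in A(L,K)$ be $s$ with each letter written $m+1$ times. By Lemma~\ref{L:spread}(c), there is $t\in A_L$ with a $1$ in each inner stage $y\geq3$. Then $\tilde s\circ t$ has as a pattern the word obtained from $s$ by replacing its first letter with $1^m$ and
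each other letter $a$ with $(a\,1)^m$. The skeleton of each stage $k\geq3$ of $r$ is a prefix of $(k,k-1)^{n'}k$. So $r$ is a pattern of that word.

(iii) Here each inner stage $y$ uses only $y-1$ and $y$. By Proposition~\ref{P:parity} with $b=2$, all inner stages are constant. By Lemma~\ref{L:spread}(d) with $n=1$, it follows that $y-1$ occurs in no stage $y\geq3$, inner or not.
So each $t\in A_L$ is an increasing surjection onto $[L]$ followed by a word over $\{1,L\}$.

Let $f(t)$ be the number of runs of the largest letter of $t$. For $L\geq2$, let $p\in\IS(L,2)$ have fibers $\{1\},[2,L]$. Then $f(p\circ t)=f(t)$ for $t\in A_L$, and $p\circ t$ is increasing only if $t$ is.

Assume $A\neq\IS$. Then some $s\in A_2$ is not increasing; consider any such $s$, of length $L$, say. If $s(L)=2$, then $f(s)\geq2$ and
\[
f(s\circ t)=f(p\circ t)+f(s)-1\quad\hbox{for all }t\in A_L.
\]
Coloring $A_2$ by $f$ modulo $f(s)$ contradicts the Ramsey property. So $s(L)=1$. Then $s\circ t$ has the same reduction as $s$ for each $t$, and therefore so does almost every word in $A_2$.
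Thus all non-increasing words in $A_2$ have the same reduction, which is $c_{2,j}$ for some $j$. Applying $p$, we see that for each $L\geq2$ almost every $t\in A_L$ is non-increasing, and that each non-increasing $t\in A_L$ has reduction $c_{L,j}$.
\end{proof}

\begin{theorem}\label{T:class}
A set is the envelope of an admissible Ramsey class if and only if it is a member of the chain \eqref{E:chain}.
\end{theorem}

\begin{proof} Necessity follows from Propositions~\ref{P:cases} and \ref{P:E}. Conversely, $\IS$, $B_0$, and $\RS$ are Ramsey and hereditary. By Proposition~\ref{P:E}, $E_j$ is Ramsey with envelope $C_j$. For $1\leq n\leq\infty$, the class $D_n$ is Ramsey by
Propositions~\ref{P:Dn} and \ref{P:Dinf}. It is contained in $B_n$ and in no earlier $B_{n'}$, and it has words with a $1$ in the inner stage $3$. So $\widehat{D_n}=B_n$ by Proposition~\ref{P:cases}(ii).
\end{proof}

\begin{corollary}\label{C:her}
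A hereditary admissible class is Ramsey if and only if it is $\IS$, $C_1$, $B_0$, or $\RS$.
\end{corollary}

\begin{proof} These four classes are Ramsey. It remains to see that the other members of \eqref{E:chain} are not closed under composition. For $j\geq2$, the words $s=(12)^j$ and $t=1\,2\cdots(2j)\,1\,(2j)$ are in $C_j$, while $s\circ t=(12)^{j+1}$ is not.
The words $s=12324$ and $t=123454$ are in $B_1$, while $s\circ t=123242$ is not in $B_\infty$.
\end{proof}

\begin{corollary}\label{C:walk}
If $A$ is Ramsey and the differences of consecutive letters in its words are uniformly bounded, then $A=\IS$.
\end{corollary}

\begin{proof} By Proposition~\ref{P:parity}, all inner stages are constant. By Proposition~\ref{P:tail}, we are in case (iii) of Proposition~\ref{P:cases}. The word $c_{K,j}$ jumps from $K$ to $1$, so the second alternative there is excluded.
\end{proof}

\section{Universality}\label{S:univ}

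\subsection{The statement}

Let $\mathcal K$ be a Fra\"{\i}ss\'e class of finite relational structures with limit $F$, and let $\emptyset=F_1\subseteq F_2\subseteq\cdots$ be finite substructures with union $F$. We regard $\Emb(F_K,F_L)$ as a subset of the set $\Emb(F_K,F)$ of
embeddings of $F_K$ into $F$.

\begin{theorem}\label{T:univ}
There are an admissible class $A\subseteq B_0$ and a map $\Phi$, taking $A(L,K)$ to $\Emb(F_K,F_L)$, such that
\begin{enumerate}
\item[(i)] $\Phi(s\circ t)=\Phi(t)\circ\Phi(s)$, and $\Phi(p)$ is the inclusion for $p\in\IS$;
\item[(ii)] $\Phi$ maps $A_K$ onto $\Emb(F_K,F)$;
\item[(iii)] for all $K\leq L$ and each finite coloring $\chi$ of $A_K$, there is $t\in A_L$ such that, for $s\in A(L,K)$, the color $\chi(s\circ t)$ depends only on $\Phi(s)$.
\end{enumerate}
\end{theorem}

The {\em Ramsey degree of $K$ in $A$} is the least $T\leq\infty$ such that for each $L$ and each finite coloring of $A_K$ there is $t\in A_L$ with at most $T$ colors on $A(L,K)\circ t$. The {\em Ramsey degree of $G\in\mathcal K$} is the least $T\leq\infty$
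such that for each $L$ and each finite coloring of $\Emb(G,F)$ there is $g\in\Emb(F_L,F)$ with at most $T$ colors on $g\circ\Emb(G,F_L)$. By compactness, $F$ can be replaced here with an $F_N$ depending on $G$, $L$, and the number of colors.
The class $\mathcal K$ is Ramsey if all its degrees are $1$. Degrees in a Fra\"{\i}ss\'e class are monotone under embeddings \cite{Zu}, so it suffices to check this for the structures $F_K$.

\begin{corollary}\label{C:deg}
For $A$ as in Theorem~\ref{T:univ}, the Ramsey degree of $K$ in $A$ equals the Ramsey degree of $F_K$ in $\mathcal K$. In particular, $A$ is Ramsey if and only if $\mathcal K$ is.
\end{corollary}

\begin{proof} By (i), stretching does not change $\Phi$. So, by (ii), each finite subset of $\Emb(F_K,F)$ is contained in $\Phi(A(L',K))$ for all large $L'$.

Let the degree of $K$ be $T<\infty$. Given $L$ and a finite coloring $\chi$ of $\Emb(F_K,F)$, take $L'\geq L$ with $\Emb(F_K,F_L)\subseteq\Phi(A(L',K))$. Find $t\in A_{L'}$ such that $\chi\circ\Phi$ takes at most $T$ values on $A(L',K)\circ t$.
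By (i), $\chi$ takes at most $T$ values on $\Phi(t)\circ\Emb(F_K,F_L)$.

Conversely, let the degree of $F_K$ be $T<\infty$. Given $L\geq K$ and a $d$-coloring $\chi$ of $A_K$, let $F_N$ witness this degree for $L$ and $d$. Take $L'\geq L$ with $\Emb(F_L,F_N)\subseteq\Phi(A(L',L))$. By (iii), there are $t\in A_{L'}$ and a $d$-coloring $\chi'$ of
$\Emb(F_K,F)$ with $\chi(s\circ t)=\chi'(\Phi(s))$ for $s\in A(L',K)$. Choose $r\in A(L',L)$ such that $\chi'$ takes at most $T$ values on $\Phi(r)\circ\Emb(F_K,F_L)$. Then $\chi$ takes at most $T$ values on $A(L,K)\circ r\circ t$.
\end{proof}

\subsection{The induced dual Ramsey theorem}

Fix $L$ and a finite set $\Lambda$. A {\em labeled set} is a pair $X=([N],\mu_X)$, where
\[
\mu_X\colon\bigcup_{K\leq L}\RS(N,K)\to\Lambda.
\]
A {\em morphism} $r\colon X\to Y$ is a rigid surjection between the underlying sets such that $\mu_X(s\circ r)=\mu_Y(s)$ for all $s$ in the domain of $\mu_Y$. We use the induced Graham--Rothschild theorem of Pr\"omel \cite{Pr}, with one relation for each label and each $K$;
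see also the relational case of \cite[Theorem 1]{So10}.

\medskip
\noindent{\bf Pr\"omel's Theorem.} {\em For all labeled sets $X,Y$ and all $d$, there is a labeled set $Z$ such that for each $d$-coloring of the morphisms $Z\to X$ there is a morphism $r\colon Z\to Y$ for which
$\{s\circ r\mid s\colon Y\to X\hbox{ a morphism}\}$ is monochromatic.}
\medskip

There are only finitely many $X$ admitting a morphism from $Y$. By iterating the theorem, we find one $Z$ for which $r$ can be chosen to work for all these $X$ simultaneously.

\subsection{The construction}

For $w\in\RS(M,K)$, let $\nu(w)=(\nu_2,\dots,\nu_K)$, where $\nu_k$ is the number of runs of $k$ in $w$. For $s\in\RS(L,K)$ and $v=(v_2,\dots,v_L)$, define $s_*v$ by
\[
(s_*v)_k=\sum_{s(l)=k}v_l,\qquad 2\leq k\leq K.
\]
If $t$ is separated, then $s\circ t$ is separated and
\begin{equation}\label{E:nu}
\nu(s\circ t)=s_*\nu(t).
\end{equation}
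The embedding $\Phi(w)$ will be a function of $\nu(w)$.

\begin{proof}[Proof of Theorem~\ref{T:univ}] We construct finite sets $\emptyset=V^0\subseteq V^1\subseteq\cdots$ of vectors $v=(v_2,\dots,v_K)$, with $K\geq2$ and all entries at least $2$, and we assign to each such $v$ an embedding $\phi_v\in\Emb(F_K,F)$. Put
\[
A^n=C_1\cup\{w\in B_0\mid w\hbox{ is separated and }\nu(w)\in V^n\}.
\]
Let $\Phi(w)$ be the inclusion of $F_K$ for $w\in C_1(M,K)$, and let $\Phi(w)=\phi_{\nu(w)}$ for all other $w\in A^n$. We maintain two conditions:
\begin{enumerate}
\item[(a)] if $w\in A^n(M,K)$, then the range of $\Phi(w)$ is contained in $F_M$;
\item[(b)] if $t\in A^n(M,L')$ and $s\in\RS(L',K)$, then $s\circ t\in A^n$ if and only if $s\in A^n$, and in that case $\Phi(s\circ t)=\Phi(t)\circ\Phi(s)$.
\end{enumerate}
Condition (b) is trivial for $K=1$. Given (a), it is also automatic for $t\in C_1$, since then $s\circ t$ is a stretching of $s$ followed by $1$s, and these operations affect neither membership in $A^n$ nor $\nu$. So $A^0$ satisfies both conditions.

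List the elements of $\bigcup_{K\geq2}\{K\}\times\Emb(F_K,F)$ as $(K_n,\psi_n)$, $n\geq1$. Assume that $V^{n-1}$ has been constructed. Choose $L=L_n$ greater than $n$, than $K_n$, and than the sum of the entries of each vector in $V^{n-1}$.
By homogeneity of $F$, extend $\psi_n$ to $\psi\in\Emb(F_L,F)$. Choose $Q>L$ with $\psi(F_L)\subseteq F_Q$.

Let $Y$ be the labeled set on $[L]$ with $\mu_Y(s)=\Phi(s)$ for $s\in A^{n-1}$ and $\mu_Y(s)=*$ otherwise. By (b), each $s\in A^{n-1}(L,K)$ is a morphism from $Y$ to the labeled set on $[K]$ given by
\[
s'\mapsto\begin{cases}\Phi(s)\circ\Phi(s'),&\text{if $s'\in A^{n-1}$;}\\ *,&\text{otherwise.}\end{cases}
\]
For a given $K$, this labeled set depends only on $\Phi(s)$. So Pr\"omel's theorem gives $Z=([N],\mu_Z)$ with the following property.
\begin{enumerate}
\item[($*$)] For each $K\leq L$ and each $n$-coloring of $\RS(N,K)$, there is a morphism $r\colon Z\to Y$ such that, for $s\in A^{n-1}(L,K)$, the color of $s\circ r$ depends only on $\Phi(s)$.
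\end{enumerate}
Code each $r\in\RS(N,K)$ by the vector $\kappa(r)$ with
\[
\kappa(r)_k=Q\sum_{r(i)=k}2^i,\qquad 2\leq k\leq K.
\]
The map $\kappa$ is injective and $\kappa(s\circ r)=s_*\kappa(r)$. Form $V^n$ by adding to $V^{n-1}$ all vectors $v=\kappa(s\circ r)$, where $r\colon Z\to Y$ is a morphism and $s\in A^{n-1}(L,K)$, $K\geq2$. Put
\[
\phi_v=\psi\circ\Phi(s)=\psi\circ\mu_Z(s\circ r).
\]
This is well defined since $\kappa$ is injective and the entries of the added vectors exceed $L$.

Each word in $A^n\setminus A^{n-1}$ has more than $Q$ runs of the letter $2$. This gives (a). We check (b) for $t\notin C_1$ and $K\geq2$. Here $s$ has length $L'\leq L$, so $s\in A^n$ if and only if $s\in A^{n-1}$.
If $t\in A^{n-1}$, then $s\circ t$ has fewer than $L$ runs of $2$ by \eqref{E:nu}, and (b) follows from the inductive assumption. Otherwise, $\nu(t)=\kappa(s_0\circ r)$ for a morphism $r$ and some $s_0\in A^{n-1}(L,L')$, and
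\[
\nu(s\circ t)=\kappa(s\circ s_0\circ r).
\]
If $s\in A^{n-1}$, then $s\circ s_0\in A^{n-1}$ and $s\circ t$ is a separated word in $B_0$. So $s\circ t\in A^n$ and
\[
\Phi(s\circ t)=\psi\circ\Phi(s_0)\circ\Phi(s)=\Phi(t)\circ\Phi(s).
\]
Conversely, let $s\circ t\in A^n$. The entries of $\nu(s\circ t)$ exceed $L$, so it is one of the added vectors. By injectivity of $\kappa$, we get $\mu_Y(s\circ s_0)=\mu_Z(s\circ s_0\circ r)\neq*$.
So $s\circ s_0\in A^{n-1}$, and $s\in A^{n-1}$ by the inductive assumption. This completes the construction.

Let $A=\bigcup_nA^n$. By (b), $A$ is closed under composition and (i) holds. To see closure under truncation, it suffices to consider $w\in A_K\setminus C_1$ with $K\geq3$. Let $s=1\,2\cdots(K-1)\,1\in C_1$. Then $s\circ w\in A\setminus C_1$, and $\partial w$ is a separated word in $B_0$ with
$\nu(\partial w)=\nu(s\circ w)$. So $\partial w\in A$.

For a vector $v$, put $w_v=1\,(2\,1)^{v_2}\cdots(K\,1)^{v_K}$. This is a separated word in $B_0$ with $\nu(w_v)=v$. In the notation of step $n$, if $r\colon Z\to Y$ is a morphism and $p\in\IS(L_n,K_n)$, then $\Phi(w_{\kappa(p\circ r)})=\psi_n$. This proves (ii).

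It remains to prove (iii). Let $\chi$ be a $d$-coloring of $A_K$ and let $L\geq K$. Take $n\geq\max(d,L)$ and use the notation of step $n$. With $\bar\chi$ as in Lemma~\ref{L:stretch}, apply ($*$) to the coloring $r'\mapsto\bar\chi(w_{\kappa(r')})$ of $\RS(N,K)$, obtaining $r$.
Note that $A(L_n,K)=A^{n-1}(L_n,K)$. For $s$ in this set, the reduction of $s\circ w_{\kappa(r)}$ is $w_{\kappa(s\circ r)}$. So, by Lemma~\ref{L:stretch}, there is a stretching $t\in A_{L_n}$ of $w_{\kappa(r)}$ such that $\chi(s\circ t)$ depends only on $\Phi(s)$.
For any $p\in\IS(L_n,L)$, the word $p\circ t$ is as required in (iii).
\end{proof}

\section{A problem}\label{S:pro}

The classes built in Section~\ref{S:univ} come from an infinite recursion. By contrast, each of $E_j$, $D_n$, $D_\infty$, and the class of walks is defined by a single sentence of monadic second order logic about the positions of a word, using the order of positions
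and the comparison of letters. The following problem lies between our two theorems.

\medskip
\noindent{\em Is there an algorithm that, given such a sentence defining an admissible class, decides whether the class is Ramsey?}

\end{document}
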